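\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\lb}{\bar\lambda}
\newcommand{\rb}{\bar\rho}
\newcommand{\Jt}{\tilde J}
\newcommand{\st}{\tilde s}

\begin{document}

\title{\bf Superstrings, $p$-Form Coordinates\\ and $\kappa$-Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed superstring with nonzero tension is constructed in the superspace
that has a coordinate for every $p$-form charge. The supercharge has $2n$
real components and the charge conjugation matrix is antisymmetric. The
action contains a Wess--Zumino term and a matrix form of the Virasoro
constraints. On generic configurations it has exactly $n$
$\kappa$-symmetries and $2n$ bosonic gauge symmetries, to all orders in the
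fermions. Its particle limit is the superparticle of Rudychev and Sezgin,
which solves a problem posed by them. For $n=1$ the model is the
three-dimensional Green--Schwarz string. For $n=16$ it is a classical string
in eleven dimensions with $16$ $\kappa$-symmetries. The field equations are
solved by free left and right movers.
\end{abstract}

\section{Introduction}

Let $Q_\alpha$ be a supercharge with $2n$ real components, in a spacetime of
any dimension and signature for which the charge conjugation matrix $C$ is
antisymmetric. Majorana spinors in three, four and eleven dimensional
Minkowski space are examples, with $n=1,2,16$. We shall be concerned with the
algebra
\begin{equation}
\{Q_\alpha,Q_\beta\}=Z_{\alpha\beta}\ ,\qquad
[Z_{\alpha\beta},Q_\gamma]=0\ ,\qquad
[Z_{\alpha\beta},Z_{\gamma\delta}]=0\ , \label{alg}
\end{equation}
in which the symmetric matrix $Z$ collects the momentum and all the $p$-form
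charges.

Rudychev and Sezgin \cite{rs} realized this algebra by a superparticle with
coordinates $(X^{\alpha\beta},\theta^\alpha)$. Its momentum obeys the matrix
equation $P^2=0$, which implies the BPS condition $\det P=0$. They left open
the problem of finding a superbrane action in the same superspace that has
this model as its particle limit.

Strings with $p$-form coordinates go back to Curtright \cite{tc}, who showed
that these coordinates allow a Wess--Zumino term in eleven dimensions. Sezgin
\cite{es} found no solution of the condition for $\kappa$-symmetry of that
action, and suggested that new local symmetries might be needed.\footnote{The
model of \cite{tc} is described in \cite{bapv} as having $16$
$\kappa$-symmetries. See, however, \cite{es,rs} and Sec.~3.5 below.}
Rudychev \cite{ir} proposed to approach the question in first order form.

Other developments started from the twistor-like superparticles of
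\cite{bl,bls}, in which $P$ is a sum of squares of commuting spinors (see
also \cite{preons}). Strings and branes of this kind were studied in
\cite{zl,zu,ib,bz}. The tensionless models of \cite{zu,ib} have a momentum
density of rank one. The closest result to ours is the tensile string of
Bandos, de Azc\'arraga, Pic\'on and Varela \cite{bapv}, which has $2n-2$
$\kappa$-symmetries and no Wess--Zumino term. Its momentum density has rank
at most two, whereas the momentum of the particle of \cite{rs} generically
has rank $n$. In three dimensions it has no $\kappa$-symmetry, and so it is
not the Green--Schwarz string \cite{gs}. The $\kappa$-symmetric strings of
\cite{bd,ad} realize a different algebra, in which $Z$ is a product of two
vectors.

This paper has three aims: (1) to give a tensile string action whose particle
limit is exactly the action of \cite{rs}, (2) to prove that it has $n$
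$\kappa$-symmetries, as many as the particle, and (3) to find all its gauge
symmetries, count its degrees of freedom and solve its field equations.

The new model imposes the particle constraint on each of the two chiral
currents $P\pm T\Pi_\sigma$ of the string. For $n>1$ the resulting
constraints are not all first class, and the usual $\kappa$-transformation
does not preserve them. However, the failure can be cancelled by a shift of
$X$ of the kind that is a gauge transformation of the particle. The shift is
fixed by an algebraic equation, so the corrected symmetry is local. It exists
wherever a certain symmetric $n\times n$ matrix has distinct eigenvalues. For
a generic closed string this is the case at every point.

\section{The Superparticle in Matrix Form}

For a spinor $u$ and a matrix $M$ we write $\bar u=u^TC$ and $\bar
M=C^{-1}M^TC$. Let $\g=sp(2n,\mathbb R)$ be the space of matrices with $\bar
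M=-M$, that is, with $MC^{-1}$ symmetric. Its complement $\g^\perp$ with
respect to the trace consists of the matrices with $\bar M=M$. We have $\bar
uv=-\bar vu$ if at least one of the two spinors is commuting, and
$\bar\psi_1\psi_2=\bar\psi_2\psi_1$ if both are anticommuting. In the latter
case we define
\begin{equation}
\psi_1\circ\psi_2\equiv\tfrac12(\psi_1\bar\psi_2-\psi_2\bar\psi_1)\in\g\ ,
\end{equation}
which is $\psi_1^{(\alpha}\psi_2^{\beta)}$ with one index lowered. The
definitions give, for $M\in\g$,
\begin{gather}
\tr(M\,\psi_1\circ\psi_2)=\bar\psi_1M\psi_2=-\bar\psi_2M\psi_1\ ,\label{trid}\\
(\psi_1\circ\psi_2)\psi_3+(\psi_2\circ\psi_3)\psi_1+(\psi_3\circ\psi_1)\psi_2=0\ .
\label{fierz}
\end{gather}
In \eqref{fierz} the six terms cancel in pairs, so this identity holds for
every $n$.

With $X,P\in\g$ and $e_0\in\g^\perp$, the action of \cite{rs} reads
\begin{equation}
I_0=\int d\tau\ \tr\left(P\,\Pi_\tau+\tfrac12e_0P^2\right)\ ,\qquad
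\Pi=dX-\theta\circ d\theta\ . \label{part}
\end{equation}
It is invariant under the global supersymmetry
\begin{equation}
\delta\theta=\varepsilon\ ,\qquad \delta X=\varepsilon\circ\theta\ .
\label{susy}
\end{equation}
Its local symmetries act on the coordinates as $\delta X=\{\Lambda,P\}$ with
$\Lambda\in\g^\perp$, and as $\delta\theta=P\kappa$, $\delta
X=\theta\circ\delta\theta$.

We shall need the geometry of the mass shell. The solutions of $J^2=0$,
$J\in\g$, that have the maximal rank $n$ and for which $JC^{-1}$ is
non-negative form the set
\begin{equation}
\Ocal:\qquad J=\lambda\lb=\sum_{i=1}^n\lambda_i\lb_i\ ,\qquad \lb\lambda=0\ .
\label{orbit}
\end{equation}
Here $\lambda$ is a $2n\times n$ matrix whose columns $\lambda_i$ are
independent commuting spinors, as in \cite{bl,preons}. It is determined by
$J$ up to an $O(n)$ rotation. We can complete $\lambda$ to a symplectic basis
$(\lambda,\rho)$, with $\lb\rho=-\rb\lambda=1$ and $\rb\rho=0$. Hence $\Ocal$
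is a single orbit of $Sp(2n,\mathbb R)$. Any $M\in\g$ has the expansion
\begin{equation}
M=\lambda b\lb+\lambda a\rb+\rho a^T\lb+\rho c\rb\ ,\qquad
a=\rb M\lambda\ ,\qquad c=-\lb M\lambda\ , \label{expand}
\end{equation}
with $b$ and $c$ symmetric. Then $JM=\lambda(a^T\lb+c\rb)$ and $MJ=-(\lambda
a+\rho c)\lb$, so that
\begin{equation}
[J,M]=0\iff c=0,\ a=-a^T\ ,\qquad
\{J,M\}=0\iff c=0,\ a=a^T\ . \label{comm}
\end{equation}
The first space has dimension $n^2$, and therefore $\dim\Ocal=n(n+1)$. The
second has dimension $n(n+1)$ and contains the tangent space to $\Ocal$. Thus
\begin{equation}
T_J\Ocal=\{M:\{J,M\}=0\}\ ,\qquad
(T_J\Ocal)^\perp=\{s:[s,J]=0\}=\{\{e,J\}:e\in\g^\perp\}\ . \label{tn}
\end{equation}
The two forms of the normal space follow from $T_J\Ocal=[\g,J]$, and from the
fact that $e\mapsto\{e,J\}$ is the adjoint of $M\mapsto\{J,M\}$. In
particular, $J^2=0$ amounts to $n^2$ independent constraints near $\Ocal$.

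\section{A New String Model and its $\kappa$-Symmetry}

\subsection{The Action}

Let the fields depend also on a coordinate $\sigma$ of period one. A dot and
a prime denote derivatives with respect to $\tau$ and $\sigma$. As for the
Green--Schwarz string \cite{ws}, we introduce the supersymmetric chiral
currents
\begin{equation}
J=P+T\,\Pi_\sigma\ ,\qquad \Jt=P-T\,\Pi_\sigma\ ,
\end{equation}
where $T\neq0$ is the tension. The action we propose is
\begin{equation}
I=\int d\tau\,d\sigma\left[\tr(P\,\Pi_\tau)+T\,W
+\tfrac14\tr\big(eJ^2+\tilde e\Jt^2\big)\right]\ ,\qquad
W=\bar\theta\dot X\theta'-\bar\theta X'\dot\theta\ , \label{act}
\end{equation}
with Lagrange multipliers $e,\tilde e\in\g^\perp$. The term $W$ is the
$Sp(2n,\mathbb R)$ invariant Wess--Zumino term of the type introduced in
\cite{tc}. The action is invariant under $Sp(2n,\mathbb R)$, which contains
the Lorentz group, and under \eqref{susy} (see Appendix A). We study it on
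the branch $J,\Jt\in\Ocal$.

To find the local symmetries, consider variations of the form
\begin{equation}
\delta\theta=\epsilon\ ,\qquad
\delta X=\theta\circ\epsilon+s+\st\ ,\qquad
\delta P=T\left(s'-\st'-2\,\epsilon\circ\theta'\right)\ , \label{gen}
\end{equation}
where $s,\st\in\g$. Let $\Lcal_0=\tr(P\Pi_\tau)+TW$, and let $\simeq$ denote
equality up to a total derivative. The following lemmas are derived in
Appendix A:
\begin{gather}
\delta J=2T\left(s'-2\,\epsilon\circ\theta'\right)\ ,\qquad
\delta\Jt=-2T\st'\ , \label{dJ}\\
\delta\Lcal_0\simeq-\tr(s\dot J)-\tr(\st\,\partial_\tau\Jt)
+2\,\dot{\bar\theta}\left(J\epsilon-2Ts\theta'\right)\ . \label{dL}
\end{gather}
Suppose that, whenever $J$ and $\Jt$ take values in $\Ocal$,
\begin{align}
&[s,J]=0\ , && [\st,\Jt]=0\ , \label{c1}\\
&J\epsilon=2Ts\theta'\ , \label{c2}\\
&\{J,\,s'-2\,\epsilon\circ\theta'\}=0\ , && \{\Jt,\st'\}=0\ . \label{c3}
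\end{align}
By \eqref{tn}, the first two lines make \eqref{dL} vanish, and the third
makes $\delta(J^2)$ and $\delta(\Jt^2)$ vanish. The variation of the action
is then proportional to the constraints, and it is cancelled by local
variations of $e$ and $\tilde e$, as shown in Appendix A. {\it Every local
solution of \eqref{c1}--\eqref{c3} therefore gives an off-shell symmetry of
\eqref{act}.}

A first solution, with arbitrary functions $\xi$ and $\tilde\xi$, is
\begin{equation}
s=\xi J\ ,\qquad \epsilon=2T\xi\theta'\ ,\qquad \st=\tilde\xi\Jt\ .
\label{vir}
\end{equation}
These are the worldsheet reparametrizations in their Hamiltonian form. They
are generated by the Virasoro constraints $\tr J^2$ and $\tr\Jt^2$.

\subsection{The Local Symmetries}

Along the string define the $n\times n$ matrix
\begin{equation}
\phi=\lb\lambda'\ .
\end{equation}
Differentiating $\lb\lambda=0$ shows that $\phi$ is symmetric and that
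$\lb'\lambda=-\phi$. Hence $J'\lambda=-\lambda\phi$, so the eigenvalues
$\phi_i$ depend only on $J$ and $J'$. We call a configuration {\it regular}
if these eigenvalues are distinct, and the same is true for $\Jt$. Any
symmetric matrix can occur as $\phi$, as one sees by taking
$\lambda'=\rho\phi$. Real symmetric matrices with a repeated eigenvalue form
a set of codimension two \cite{vnw}. A generic loop in $\Ocal$ therefore has
distinct eigenvalues at every $\sigma$.

On a regular configuration we use the $O(n)$ freedom to make $\phi$ diagonal.
This fixes each $\lambda_i$ up to a sign, and gives the covariant
decomposition
\begin{equation}
J=\sum_iJ_i\ ,\qquad
J_i\equiv\lambda_i\lb_i=\prod_{l\neq i}\frac{J'+\phi_l}{\phi_l-\phi_i}\ J\ .
\end{equation}
There is no summation convention for the indices $i,j,l$.

Our main result is that on regular configurations the action \eqref{act} is
invariant, to all orders in $\theta$, under the $\kappa$-transformations
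\begin{equation}
\begin{aligned}
&\delta_\kappa\theta=J\kappa\ ,\qquad
\delta_\kappa X=\theta\circ J\kappa+s\ ,\qquad
\delta_\kappa P=T\left(s'-2\,(J\kappa)\circ\theta'\right)\ ,\\[2pt]
&s=\sum_{i\neq j}\frac{2\,(J_j\kappa)\circ(J_i\theta')
-(\bar\kappa J_j\theta')\,J_i}{\phi_i-\phi_j}\ ,
\end{aligned}\label{kappa}
\end{equation}
together with the variations of the multipliers described in Appendix A. Here
$\kappa(\tau,\sigma)$ is an arbitrary anticommuting spinor. Since $J$ has
rank $n$, there are $n$ independent parameters.\footnote{On the rank $n$
branches where $JC^{-1}$ is not non-negative, some $\lambda_i$ are imaginary.
The proof is the same wherever the eigenvalues are distinct. They may now be
complex, but \eqref{kappa} is symmetric in them and remains real.}

To prove this, introduce the anticommuting scalars $\kappa_i=\lb_i\kappa$ and
$\chi_i=\lb_i\theta'$. Then $\epsilon=\sum_i\lambda_i\kappa_i$, $\st=0$ and
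$s=\lambda b\lb$, where
\begin{equation}
b_{ij}=\frac{\kappa_j\chi_i-\kappa_i\chi_j}{\phi_i-\phi_j}\quad(i\neq j)\ ,
\qquad
b_{ii}=\sum_{j\neq i}\frac{\kappa_j\chi_j}{\phi_i-\phi_j}\ . \label{b}
\end{equation}
Condition \eqref{c1} holds because $sJ=Js=0$. In \eqref{c2} we have
$J\epsilon=0$ and $s\theta'=\lambda b\chi$, with
\begin{equation}
(b\chi)_i=\sum_{j\neq i}
\frac{\kappa_j\chi_j\chi_i+(\kappa_j\chi_i-\kappa_i\chi_j)\chi_j}
{\phi_i-\phi_j}=0\ .
\end{equation}
For \eqref{c3}, note that $Js'=\lambda\phi b\lb$ and $s'J=-\lambda b\phi\lb$,
while $J\epsilon=0=\bar\epsilon J$ and $\bar\theta'\lambda_j=-\chi_j$. This
gives
\begin{align}
\{J,s'\}&=\sum_{i,j}(\phi_i-\phi_j)\,b_{ij}\,\lambda_i\lb_j\ ,\label{l1}\\
\{J,2\,\epsilon\circ\theta'\}&=-J\theta'\bar\epsilon+\epsilon\,\bar\theta'J
=\sum_{i,j}(\kappa_j\chi_i-\kappa_i\chi_j)\,\lambda_i\lb_j\ .\label{l2}
\end{align}
The two expressions are equal by \eqref{b}, which completes the proof.

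The two parts of $b$ play different roles. The off-diagonal part restores the
constraint. The diagonal part, which drops out of \eqref{l1}, removes the
term $\dot{\bar\theta}s\theta'$ from \eqref{dL}, so that no corrections of
higher order in $\theta$ are needed. The term $s$ cannot be omitted when
$n>1$, since \eqref{l2} vanishes for all $\theta'$ only if $J\kappa=0$.

The action also has $2n$ bosonic gauge symmetries, with parameters
$\xi_i(\tau,\sigma)$ and $\tilde\xi_i(\tau,\sigma)$:
\begin{equation}
s=\sum_i\xi_iJ_i+O(\theta^2)\ ,\qquad
\epsilon=2T\sum_i\xi_i\,\rho_i\chi_i\ ,\qquad
\st=\sum_i\tilde\xi_i\Jt_i\ . \label{bos}
\end{equation}
The $O(\theta^2)$ terms are given in closed form in Appendix B. There we also
prove that on regular configurations {\it every solution of
\eqref{c1}--\eqref{c3} is a combination of \eqref{kappa} and \eqref{bos}}. In
particular \eqref{vir} is such a combination, and the poles in \eqref{b}
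cannot be removed by adding another gauge transformation.

At lowest order in $\theta$, the commutator of two $\kappa$-transformations
is the transformation \eqref{bos} with $\tilde\xi_i=0$ and
\begin{equation}
\xi_i=2\kappa^{(1)}_i\kappa^{(2)}_i
-2\sum_{j\neq i}\frac{\phi_j}{\phi_i-\phi_j}\,\kappa^{(1)}_j\kappa^{(2)}_j\ .
\end{equation}
Indeed, at $\theta=0$ one has $\delta_\kappa J=0$ and
$\delta_\kappa\chi_i=\phi_i\kappa_i$, and
$[\delta_1,\delta_2]X=2\,\epsilon_1\circ\epsilon_2+\delta_1s_2-\delta_2s_1$.
Inserting \eqref{b}, the off-diagonal entries cancel and the diagonal entries
are the $\xi_i$ above.

\subsection{Field Equations and Degrees of Freedom}

Define $u=-\frac14\{e,J\}$ and $\tilde u=-\frac14\{\tilde e,\Jt\}$. The field
equations, derived in Appendix A, are $J^2=\Jt^2=0$ and
\begin{equation}
\Pi_\tau=u+\tilde u\ ,\qquad
\dot P=T\big(u'-\tilde u'-2\,\dot\theta\circ\theta'\big)\ ,\qquad
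J\dot\theta=2Tu\theta'\ . \label{eom}
\end{equation}
By \eqref{tn}, $u$ and $\tilde u$ are arbitrary elements of $\g$ commuting
with $J$ and $\Jt$, respectively. The part of the multipliers that drops out
of them corresponds to the $\Sigma$-symmetry of \cite{rs}, and has no effect
on $X,P,\theta$.

Equations \eqref{eom} state that time evolution has the form \eqref{gen},
with $(s,\st,\epsilon)=(u,\tilde u,\dot\theta)$, and that it obeys
\eqref{c2}. Conservation of the constraints is \eqref{c3}. Thus
\eqref{c1}--\eqref{c3} are exactly Dirac's consistency conditions on the
multipliers \cite{ht}. They are linear and homogeneous, so no secondary
constraints arise, and the arbitrary functions in their general solution
count the first class constraints. By Appendix B, for regular configurations
the result is
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
constraints & first class & second class\\
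\hline\hline
$J^2$ & $n$ & $n(n-1)$\\
$\Jt^2$ & $n$ & $n(n-1)$\\
fermionic & $n$ & $n$\\
\hline
\end{tabular}
\end{center}
The solutions of \eqref{c1}--\eqref{c3} are the null directions of the
symplectic form restricted to the constraint surface. Since this form is
closed, the transformations \eqref{kappa} and \eqref{bos} close on-shell to
all orders.

At each $\sigma$ there remain $2n(2n+1)-2n^2-2n=2n^2$ bosonic and $n$
fermionic phase space variables. The string therefore carries {\it $n^2$
bosonic fields and $n$ real chiral fermions}.

By \eqref{vir} we can always choose $u=J/2T$, $\tilde u=\Jt/2T$ and
$\dot\theta=\theta'$. In this gauge $P=T\Pi_\tau$, and \eqref{eom} becomes
$\ddot X=X''$. The general solution is
\begin{equation}
X=X_L(\tau+\sigma)+X_R(\tau-\sigma)\ ,\qquad \theta=\theta(\tau+\sigma)\ ,
\end{equation}
subject to periodicity in $\sigma$ and to
\begin{equation}
J=2T\,(\dot X_L-\theta\circ\dot\theta)\in\Ocal\ ,\qquad
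\Jt=2T\,\dot X_R\in\Ocal\ .
\end{equation}
All initial data satisfying the constraints thus evolve for all time. The
currents are rigidly transported, so regular data stay regular. The induced
metric is proportional to
$\tr(J\Jt)=-\sum_{i,j}(\lb_i\tilde\lambda_j)^2$. It degenerates only at
points where $J$ and $\Jt$ have the same image, so the generic worldsheet is
not null.

Regular closed strings are easy to exhibit. Write $C$ as a sum of $n$
standard $2\times2$ blocks, and let $\lambda_i=r_i(\cos2\pi\sigma,\
\sin2\pi\sigma)$ lie in the $i$th block. Take $\theta=0$ and
$\Jt(\sigma)=J(-\sigma)$ at $\tau=0$. Then $\oint X'd\sigma=0$ and
$\phi_i=-\tilde\phi_i=2\pi r_i^2$, so the string is regular if the $r_i>0$
are distinct.

\subsection{The Superparticle Reduction of the Model}

Let all fields be independent of $\sigma$. Then $\Pi_\sigma=0$, $W=0$ and
$J=\Jt=P$, and \eqref{act} becomes
\begin{equation}
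I=\int d\tau\ \tr\left(P\,\Pi_\tau+\tfrac12e_0P^2\right)\ ,\qquad
e_0=\tfrac12(e+\tilde e)\ .
\end{equation}
This is the action \eqref{part}, with its full matrix of multipliers. The
equations \eqref{eom} reduce to those of the particle, so the truncation is
consistent.

For $n>1$ a point-like string is not regular, since $\phi=0$. In the reduced
model, however, \eqref{c3} is empty, and every $s$ that commutes with $P$ is
a gauge transformation. By \eqref{tn} these are the
$\Lambda$-transformations. The term $s=\lambda b\lb$ in \eqref{kappa} is of
this form for any symmetric $b$, and so it can be dropped. What remains is
the $\kappa$-symmetry $\delta\theta=P\kappa$ of \cite{rs}.

For an extended string, the charge associated with translations of $X$ is
\begin{equation}
Z=\oint d\sigma\,(P+T\,\theta\circ\theta')=\oint d\sigma\,\Jt\ ,\qquad
ZC^{-1}=\oint d\sigma\,\tilde\lambda\tilde\lambda^T\ \geq0\ .
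\end{equation}
This is the positivity required by \eqref{alg}. Since $\bar
vZv=-\oint\sum_i(\bar v\tilde\lambda_i)^2$, the kernel of $Z$ is the
intersection of the $n$-planes spanned by $\tilde\lambda(\sigma)$. The BPS
condition $\det Z=0$ thus holds exactly when these planes share a direction.
The particle condition $Z^2=0$ holds exactly when they all coincide.

\subsection{Examples in Three, Four and Eleven Dimensions}

For $n=1$ the space $\g^\perp$ consists of multiples of the identity and $X$
is a three-vector. The sum in \eqref{kappa} is empty. We recover the first
order action and the $\kappa$-symmetry of the $N=1$ Green--Schwarz string in
three dimensions, with one boson and one chiral fermion.

For $n=2$, in signature $(3,1)$ or $(2,2)$, write $J=\gamma^\mu
J_\mu+\gamma^{\mu\nu}J_{\mu\nu}$. The constraints take the form found for the
particle in \cite{rs},
\begin{equation}
J^\mu J_\mu-2J^{\mu\nu}J_{\mu\nu}=0\ ,\qquad
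J_{[\mu}J_{\nu\rho]}=0\ ,\qquad J_{[\mu\nu}J_{\rho\sigma]}=0\ ,
\end{equation}
and likewise for $\Jt$. Four of these six equations are independent, and two
of the four are first class. There are two $\kappa$-symmetries, four bosons
and two chiral fermions.

For $n=16$, in eleven dimensions, $X$ has $11+55+462=528$ components and each
multiplier has $1+165+330=496$. The string has $16$ $\kappa$-symmetries,
$256$ bosons and $16$ chiral fermions.

It is instructive to see why this symmetry is absent from the older actions.
If $e$ and $\tilde e$ are restricted to multiples of the identity, they
parametrize a conformal worldsheet metric $g_{kl}$. Eliminating $P$ then
gives
\begin{equation}
I=T\int d\tau\,d\sigma\left(-\tfrac12\sqrt{-g}\,g^{kl}\,
\tr\Pi_k\Pi_l+W\right)\ ,
\end{equation}
an action of the kind considered in \cite{tc,es}. Only $\tr J^2$ is
constrained in this model, so $J$ is generically invertible for $n>1$, and
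$u$ is a multiple of $J$. The last equation of \eqref{eom} then determines
$\dot\theta$ completely, which leaves no $\kappa$-symmetry.

Moreover, the transformation \eqref{kappa} cannot be found by expanding
around an ordinary string in eleven dimensions. Such a string has
$J=\gamma^\mu k_\mu$ with $k$ null, and it does satisfy our constraints. But
$(J')^2$ is then a multiple of the identity, so $\phi$ has at most two
distinct eigenvalues. For $n>2$ the configuration is not regular.

\section{Conclusions}

The action \eqref{act} is a tensile string in the maximally $p$-form extended
superspace, and its particle limit is the model of \cite{rs}. It combines a
Wess--Zumino term with $n$ $\kappa$-symmetries for every $n$. No restriction
on the dimension arises, because the only Fierz identity needed is
\eqref{fierz}. The ingredients absent from \cite{tc} are the matrix
constraints and the term $s$ in \eqref{kappa}. They provide local symmetries
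of the kind whose existence was suggested in \cite{es}.

The results have some limits. They are classical, and the counting applies to
regular configurations. Where two eigenvalues meet, the action and the
solutions of Sec.~3.3 are still well defined, but the $\kappa$-transformation
is singular. This happens in particular for the point-like configurations,
around which a perturbative quantization would normally be set up. We have
also assumed that $C$ is antisymmetric. When it is symmetric, the
construction applies after doubling the supercharges and using
$C\otimes i\sigma_2$, but the minimal case is not covered.

It remains to be seen whether branes of higher dimension can be treated in a
similar way. The quantum theory is the other main question. The bosonic gauge
symmetries extend each Virasoro algebra by $n-1$ further generators, and
their anomalies have to be understood before anything can be said about the
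spectrum in eleven dimensions.

\section*{Appendix A\\[4pt] {\large Variation of the Action}}

For an arbitrary variation, put $\epsilon=\delta\theta$ and $\Delta=\delta
X-\theta\circ\epsilon$. From the definition of $\Pi$,
\begin{equation}
\delta\Pi=d\Delta-2\,\epsilon\circ d\theta\ ,\qquad
\Pi_\tau'=\dot\Pi_\sigma+2\,\dot\theta\circ\theta'\ . \label{dPi}
\end{equation}
The first formula gives \eqref{dJ}. Next write $W=\tr(\dot
X\,\theta\circ\theta'-X'\,\theta\circ\dot\theta)$ and use $\delta(\theta\circ
d\theta)=d(\theta\circ\epsilon)+2\,\epsilon\circ d\theta$ to obtain
\begin{equation}
\delta W\simeq-2\tr(\delta X\,\dot\theta\circ\theta')
+2\bar\epsilon\dot X\theta'-2\bar\epsilon X'\dot\theta\ .
\end{equation}
When $\delta X$ and $dX$ are expressed through $\Delta$ and $\Pi$, the
leftover terms are
$2\bar\epsilon\,[(\dot\theta\circ\theta')\theta+(\theta\circ\dot\theta)\theta'
+(\theta'\circ\theta)\dot\theta]$, which vanish by \eqref{fierz}. Therefore
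\begin{equation}
\delta\Lcal_0\simeq\tr\big[(\delta P+2T\epsilon\circ\theta')\Pi_\tau\big]
-\tr\big[\Delta(\dot P+2T\dot\theta\circ\theta')\big]
+2\,\dot{\bar\theta}J\epsilon\ . \label{dL0}
\end{equation}
To get \eqref{dL}, insert \eqref{gen}, integrate the first term by parts in
$\sigma$ and use the second formula of \eqref{dPi}. To get \eqref{eom}, add
to \eqref{dL0} the variation $-\tr(u\,\delta J+\tilde u\,\delta\Jt)$ of the
constraint terms, and collect the coefficients of $\delta P$, $\Delta$ and
$\epsilon$.

Under the supersymmetry \eqref{susy}, with $P$, $e$ and $\tilde e$ inert, the
form $\Pi$ is invariant. Using \eqref{trid} and \eqref{fierz} one finds
\begin{equation}
\delta W\simeq\bar\varepsilon\,(\dot\theta\circ\theta')\theta
=\tfrac13\,\bar\varepsilon\left(\partial_\tau[(\theta\circ\theta')\theta]
-\partial_\sigma[(\theta\circ\dot\theta)\theta]\right)\simeq0\ .
\end{equation}

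Finally we construct $\delta e$ and $\delta\tilde e$, by the standard
argument for regular constraint functions \cite{ht}. Given a local solution
of \eqref{c1}--\eqref{c3}, extend $s$, $\st$ and $\epsilon$ smoothly to a
neighbourhood of the constraint surface. At fixed multipliers, the Lagrangian
varies by a total derivative plus
\begin{equation}
F=-\tr(s\dot J)-\tr(\st\,\partial_\tau\Jt)
+2\,\dot{\bar\theta}(J\epsilon-2Ts\theta')
+\tfrac14\tr\big(e\{J,\delta J\}+\tilde e\{\Jt,\delta\Jt\}\big)\ .
\end{equation}
This is a function of the fields and finitely many derivatives. It is linear
in the gauge parameters, and it vanishes whenever $J$ and $\Jt$ take values
in $\Ocal$.

Since $T\neq0$, we may use $J$, $\Jt$ and their derivatives as independent
variables in place of $P$, $X'$ and their derivatives. By \eqref{tn}, near
any point of $\Ocal$ there are $n^2$ components $z$ of $J^2$ that form part
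of a coordinate system on $\g$ in which $\Ocal$ is given by $z=0$. The same
holds for $\Jt$. So $F$ vanishes when $z$, $\tilde z$ and their derivatives
are set to zero. By Taylor's formula with integral remainder, it is a linear
combination of these quantities with smooth coefficients. A partition of
unity combines the local expressions. Integration by parts then gives
$F\simeq\tr(EJ^2+\tilde E\Jt^2)$, with $E,\tilde E\in\g^\perp$ local and
linear in the parameters. The action is invariant if we set $\delta e=-4E$
and $\delta\tilde e=-4\tilde E$.

\section*{Appendix B\\[4pt] {\large The General Gauge Transformation}}

We solve \eqref{c1}--\eqref{c3} on a regular configuration, in the frame
where $\phi$ is diagonal. By \eqref{comm}, condition \eqref{c1} means
\begin{equation}
s=\lambda b\lb+\lambda a\rb-\rho a\lb\ ,\qquad b^T=b\ ,\qquad a^T=-a\ .
\end{equation}
Expand
\begin{equation}
\epsilon=\sum_i(\lambda_i\kappa_i+\rho_im_i)\ ,\qquad
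\theta'=\sum_i(\lambda_i\zeta_i+\rho_i\chi_i)\ ,
\end{equation}
and put $\omega=\rb\lambda'$ and $A=\omega-\omega^T$. Condition \eqref{c2}
becomes
\begin{equation}
m=2T(b\chi-a\zeta)\ ,\qquad a\chi=0\ . \label{B1}
\end{equation}
We have $s\lambda=-\lambda a$, $\lb s=-a\lb$ and $\rb s=-b\lb-a\rb$. Writing
$s'\lambda=(s\lambda)'-s\lambda'$, we get
\begin{equation}
\lb s'\lambda=[a,\phi]\ ,\qquad \rb s'\lambda=a'+[a,\omega]+b\phi\ .
\end{equation}
The corresponding components of $2\,\epsilon\circ\theta'$ are
\begin{equation}
\lb_i(2\,\epsilon\circ\theta')\lambda_j=-m_i\chi_j-m_j\chi_i\ ,\qquad
\rb_i(2\,\epsilon\circ\theta')\lambda_j=\kappa_i\chi_j-\zeta_im_j\ .
\end{equation}
By \eqref{expand} and \eqref{comm}, condition \eqref{c3} is therefore
equivalent to
\begin{align}
(\phi_i-\phi_j)\,a_{ij}&=m_i\chi_j+m_j\chi_i\ , \label{B2}\\
(\phi_i-\phi_j)\,b_{ij}&=2a'_{ij}+[a,A]_{ij}+\kappa_j\chi_i-\kappa_i\chi_j
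+\zeta_im_j-\zeta_jm_i\ . \label{B3}
\end{align}

We first show that there is a solution for arbitrary anticommuting $\kappa_i$
and commuting $\xi_i$. Let $t_{ii}=0$, and for $i\neq j$ define
\begin{equation}
t_{ij}=2T\,\frac{\xi_i-\xi_j}{\phi_i-\phi_j}\ ,\qquad
B_{ij}=\kappa_j-2T\xi_i\zeta_j-2t_{ij}\chi_j'-t_{ij}'\chi_j
-\sum_lt_{il}A_{lj}\chi_l\ .
\end{equation}
The solution is
\begin{equation}
\begin{aligned}
&m_i=2T\xi_i\chi_i\ ,\qquad a_{ij}=t_{ij}\chi_i\chi_j\ ,\qquad
b_{ij}=\frac{B_{ij}\chi_i-B_{ji}\chi_j}{\phi_i-\phi_j}\quad(i\neq j)\ ,\\
&b_{ii}=\xi_i+\sum_{j\neq i}\left(\frac{B_{ij}\chi_j}{\phi_i-\phi_j}
+t_{ij}\chi_j\zeta_j\right)\ .
\end{aligned}\label{sol}
\end{equation}
Equation \eqref{B2} and $a\chi=0$ follow from $\chi_i\chi_j=-\chi_j\chi_i$.
Inserting $a$ and $m$ in the right-hand side of \eqref{B3} gives
$B_{ij}\chi_i-B_{ji}\chi_j$ for $i\neq j$, and zero for $i=j$. Lastly, for
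$i\neq j$,
\begin{equation}
b_{ij}\chi_j=-\frac{B_{ij}\chi_j}{\phi_i-\phi_j}\,\chi_i\ ,\qquad
a_{ij}\zeta_j=t_{ij}\chi_j\zeta_j\,\chi_i\ .
\end{equation}
Hence $(b\chi-a\zeta)_i=\xi_i\chi_i$, which is the first equation of
\eqref{B1}. Setting $\xi_i=0$ in \eqref{sol} gives \eqref{b}, and setting
$\kappa_i=0$ gives \eqref{bos}. The reparametrization \eqref{vir} corresponds
to $\xi_i=\xi$ and $\kappa_i=2T\xi\zeta_i$.

We now show that there are no other solutions. As usual, functions of the
fermions are treated order by order in $\theta$. In \eqref{sol}, $\xi$ enters
$b_{ii}$ through $\xi_i$ plus terms that are at least quadratic in $\theta$.
Given any solution, we can therefore choose $\xi$ by iteration so that
\eqref{sol} has the same $\kappa_i$ and the same $b_{ii}$. The difference is
a solution with $\kappa_i=b_{ii}=0$. Suppose that its $a$ and $b$ are of
order at least $r$ in $\theta$. Then $m$ is of order at least $r+1$ by
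\eqref{B1}. Since the $\phi_i$ are distinct, $a$ is of order at least $r+2$
by \eqref{B2}, and then so is $b$ by \eqref{B3}. By induction the difference
vanishes.

The conditions on $\st$ are the same equations with the fermions omitted.
Equation \eqref{B2} gives $a=0$, and \eqref{B3} then says that $b$ is
diagonal. Thus $\st=\sum_i\tilde\xi_i\Jt_i$, which completes the
classification.

\end{document}
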